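# Edge structure of spin-orbit coupled Bose-Einstein condensates at arbitrary healing length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hard wall twists the pseudospin of a condensate with Raman-induced spin-orbit (SO) coupling. Peotta, Mireles and Di Ventra identified the twist with a sine-Gordon soliton, for vanishing healing length and subcritical coupling, assuming a planar magnetization. We treat the full Gross-Pitaevskii problem at every healing length and coupling. We prove that the ground state is unique up to symmetry, and that it is planar if and only if the coupling does not exceed its bulk critical value. The planar state obeys an exact first-order flow. Its twist is monotone at strong interaction and reverses infinitely often in an explicit range of healing lengths. For small healing length $\xi$, the soliton displaced by $\xi$ is accurate to order $\xi^2$, uniformly up to the wall.

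*Introduction* — Raman dressing gives a two-component Bose gas both an SO coupling $\gamma$ and a Zeeman-type coupling $\Omega$ [1]. The uniform gas acquires a magnetization $n_z$ along the SO axis when $c=\gamma/\gamma_{\rm crit}$ exceeds one [2].

Peotta, Mireles and Di Ventra [3] asked what happens at a wall. For $c\le1$ they assumed $n_z=0$ and obtained a sine-Gordon soliton in the limit where the healing length $\xi$ is much shorter than the spin length $\ell_s$. The assumption was checked numerically, and the profile at finite $\xi$ was fitted with a displaced and rescaled soliton. The assumption is delicate: fluctuations of $n_z$ become gapless at $c=1$, so the edge could magnetize before the bulk does.

Similar twists occur at the surfaces of chiral magnets [4], where rigorous results exist for a magnetization of fixed length [5]. For SO coupled condensates, Bao and Cai proved existence of trapped ground states, with uniqueness when one of the two couplings vanishes [6]. Dark solitons have been obtained by multiscale expansion [7]. We know of no earlier proof of uniqueness or planarity at a wall with both couplings present.

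In this Letter we settle both questions without a small parameter. Uniqueness builds on Seiringer's convex density-matrix functional [8], which we show to be exact here. Planarity follows from a first-order form of the Gross-Pitaevskii equation (GPE), a shooting argument, and a Bargmann-type estimate [9].

*Model system and main results* — The model is that of Ref. [3],

$$H_{\rm s.p.}=-\frac{\hbar^2}{2m}\partial_x^2-i\hbar\gamma\sigma_z\partial_x-\frac{\hbar\Omega}{2}\sigma_x ,$$

with a spin-independent repulsion $g$, bulk density $\bar\rho$, and a wall at $x=0$. Transverse dependence only adds kinetic energy and is omitted. We set $\gamma_{\rm crit}=\sqrt{\hbar\Omega/2m}$, $\ell_s=\sqrt{\hbar/2m\Omega}$, $\xi=\hbar/\sqrt{mg\bar\rho}$ and

$$\omega=2\ell_s/\xi .$$

Lengths, energies and densities are measured in units of $\ell_s$, $\hbar\Omega$ and $\bar\rho$. Writing the spinor as $(A+iB,\,A-iB)/\sqrt2$ gives

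$$\rho=|A|^2+|B|^2,\qquad \rho\,\mathbf n=\big(|A|^2-|B|^2,\,-2\,{\rm Re}\,A\bar B,\,2\,{\rm Im}\,A\bar B\big).$$

After integration by parts, the grand potential measured from its bulk value is

$$\mathcal E=\int_0^\infty\!\big[\,|A'-k_+B|^2+|B'+k_-A+\kappa B|^2+r^2\big]dx,\qquad r=\tfrac{\omega}{2}(\rho-1).\tag{1}$$

Here $(k_+,k_-,\kappa)=(c,0,\sqrt{1-c^2})$ for $c\le1$, while $k_\pm=(c\pm c^{-1})/2$ and $\kappa=0$ for $c>1$. A ground state is a minimizer of $\mathcal E$ with $A(0)=B(0)=0$. It solves the GPE

$$A''=cB'+(k_-^2+\omega r)A,\qquad B''=-cA'+(1+k_-^2+\omega r)B.\tag{2}$$

**Theorem.** Let $c>0$ and $\xi>0$.

**(a)** The ground state exists. It is unique up to a global phase and the conjugation $(A,B)\to(\bar A,\bar B)$, which reverses $n_z$ and preserves $\rho,n_x,n_y$.

**(b)** If $c\le1$, then $\mathbf n=(\cos2\alpha,-\sin2\alpha,0)$ everywhere, and the ground state is an orbit of the flow (4) below.

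**(c)** If $c\le 1$ and $\xi\le2/(1+c)$, then $\alpha$ is positive and strictly decreasing. If $c\le1$ and $2/(1+c)<\xi<2/(1-c)$, then $\alpha$ changes sign infinitely often, and the spacing of its zeros tends to $2\pi/\sqrt{c^2-(1-\omega)^2}$.

**(d)** If $c>1$, then $n_z$ vanishes nowhere, the wall included, and tends to $\pm\sqrt{1-c^{-4}}$.

**(e)** As $\xi\to0$, uniformly in $x\ge0$ and $c\le1$,

$$2\alpha=4\arctan e^{-(x-\xi+x_0)}+O(\xi^2),\qquad \sqrt\rho=\tanh(x/\xi)+O(\xi^2),\qquad \cosh x_0=2/c,\quad x_0>0.$$

The angle $2\alpha$ is the $\phi$ of Ref. [3], modulo $2\pi$ and the orientation of the $y$ axis.

*Uniqueness* — Regard the real and imaginary parts of $(A,B)$ as the columns of a real $2\times2$ matrix $U$, and extend (1) to matrices with $N\ge2$ columns. Finite energy bounds $U$ in $H^1$ on unit intervals, uniformly. A minimizer therefore exists for each $N$, by weak compactness and lower semicontinuity.

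Every column of a minimizer solves the same linear system (2) and vanishes at the wall. Hence $U=\Phi M$, where $\Phi$ is the $2\times2$ solution with $\Phi(0)=0$, $\Phi'(0)=I$, and $M$ is constant. An orthogonal transformation of the columns preserves $\mathcal E$ and removes all but two columns of $M$. **The minimum is thus the same for all $N\ge2$.**

If $U_1,U_2$ are ground states, the four-column matrix $(U_1,U_2)/\sqrt2$ has energy lower by $(\omega^2/16)\int(\rho_1-\rho_2)^2$. So $\rho$ is unique, and with it $\Phi$. Let $\Pi={\rm diag}(0,1)$ and $\Sigma=i\sigma_y$. Removing the first derivatives in (2) with the rotation $e^{c\Sigma x/2}$ gives

$$\Phi^T\Phi=x^2I+\tfrac{x^4}{3}(\Pi+{\rm const}\cdot I)+\tfrac{cx^5}{12}[\Pi,\Sigma]+O(x^6).$$

The matrices $I,\Pi,[\Pi,\Sigma]$ span the real symmetric matrices, so $\rho={\rm Tr}(MM^T\Phi^T\Phi)$ determines $MM^T$. This fixes $M$ up to $O(2)$, whose rotations are global phases and whose reflections include the conjugation. This proves (a).

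We also need a test for minimality. For a solution $U$, let $Q$ be the quadratic form of the linear system (2), namely the first two terms of (1) plus $\omega r(|A|^2+|B|^2)$ with $r$ frozen. *A finite-energy solution is a ground state if and only if $Q\ge0$ on compactly supported functions.*

Necessity follows by adding a small third column. For sufficiency, take any finite-energy $\tilde U$ and a cutoff $\zeta$ that falls from 1 to 0 on $[L,2L]$. Since $Q(\zeta U)=\int\zeta'^2\rho\to0$,

$$\mathcal E[\tilde U]-\mathcal E[U]=\lim_{L\to\infty}Q(\zeta\tilde U)+\frac{\omega^2}{4}\int(\tilde\rho-\rho)^2\ge0 .\tag{3}$$

*The $\gamma\le\gamma_{\rm crit}$ case* — It suffices to construct one real solution with $Q\ge0$. Put $u=A+iB=fe^{i\alpha}$ and introduce an auxiliary angle $\chi$ through

$$u'=-e^{i\chi}(r+iB),\qquad \chi'=\sin\chi+\omega f\sin(\chi-\alpha)-c .\tag{4}$$

The first equation implies

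$$e^{-i\chi}(\omega ru+iB)+(r+iB)'=-i\,[\sin\chi+\omega f\sin(\chi-\alpha)]\,(r+iB).$$

With the second, this gives $u''+icu'=\omega ru+iB$, which is (2). We start the flow at $u=0$, $\chi=\chi_0\in(0,\arcsin c]$, and abbreviate

$$\lambda=\ln f,\quad h=r/f=\omega\sinh\lambda,\quad s=\sin\alpha,\quad \delta=\chi-\alpha,\quad \mu=\cos\delta,\quad\nu=\sin\delta,$$
$$p=\lambda',\quad a=\alpha',\quad q=c+2a,\quad \Gamma=\cos\chi+\omega f\mu,\quad H=\omega(\cosh\lambda-1)+1-\cos\alpha .$$

Differentiation of (4) yields

$$p=\nu s-\mu h,\qquad a=-\nu h-\mu s,\qquad H'=-\mu(s^2+h^2),\tag{5}$$
$$\delta'=(\cos\alpha+\omega\cosh\lambda)\,\nu-q,\qquad (\rho q)'=2AB,\tag{6}$$
$$\chi''=\Gamma\chi'+\omega B,\qquad \Gamma^2=1+2\omega A+\omega^2\rho-(c+\chi')^2.\tag{7}$$

Let $x_1$ be the first point where $f=1$ and $x_2$ the first zero of $\alpha$. Either may be infinite, and subscripts 1 and 2 denote values there. Set $\epsilon=0$ if $\omega\ge1+c$ and $\epsilon=1/14$ otherwise, and let $\sin\delta_+=c(1+\epsilon\omega)/(1+\omega)$. We look for an orbit satisfying

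$$\text{(I)}\ \ 0\le\delta\le\delta_+,\ \ \chi\le\arcsin c\ \ \text{on }(0,x_2];\qquad \text{(II)}\ \ |\chi'|\le\epsilon c\omega\ \ \text{on }[x_2,\infty).$$

While (I) holds, $q>0$ by (6). The amplitude $f$ increases up to $x_1$ and stays $\ge1$ afterwards. Also $B'\ge-B$ while $f\le1$, so a finite $x_2$ exceeds $x_1$. The identity $-a\sin\chi=s^2-\nu B'/f$ shows that

$$-a\ge s^2/c\quad\text{wherever }B'\le0.\tag{8}$$

Where $B'>0$, the identity $B=A'\sin\chi-B'\cos\chi$ gives $(cA^2-\rho q)'=2A(cA'-B)\ge0$. Together these imply

$$0<q\le c\cos^2\alpha ,\tag{9}$$

so $\alpha$ decreases strictly.

Each boundary in (I) is crossed strictly outwards. At $\delta=0$ we have $\delta'=-q<0$. At $\delta=\delta_+$, (6) and (9) give $\delta'>0$. At $\chi=\arcsin c$ we have $\chi'=\omega f\nu>0$.

Appendix A shows that $x_2$ is never reached under (I) when $\epsilon=0$. Otherwise, Appendices B and C show that $\mu$ is bounded away from zero and $\epsilon c\Gamma>|B|$ as long as (II) holds. By (7), the boundaries in (II) are then crossed strictly outwards too.

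Call an exit *low* if it occurs through $\delta<0$ or $\chi'<-\epsilon c\omega$, and *high* otherwise. The labels agree at the corners. At $x_2$, $\delta=0$ gives $\chi'=-c$, while $\delta=\delta_+$ gives $\chi'>\epsilon c\omega$. The corner $\delta=0$, $\chi=\arcsin c$ would require $q<0$.

Near the wall $\delta=(\sin\chi_0-c/2)x+O(x^2)$, with leading term $-\frac13x^2\sin2\chi_0$ when $\sin\chi_0=c/2$. So $\sin\chi_0\le c/2$ exits low at once, while $\chi_0=\arcsin c$ exits high at once by (7). The two sets of initial angles are open, disjoint and nonempty, so some $\chi_0$ never exits. For this orbit (5) gives $u\to1$ and finite energy.

It remains to show $Q\ge0$. Write a real test vector, viewed as a complex number, as $u(t+iz)$. Integration by parts using (2) gives

$$Q=\int\rho\,\big[(t'-qz)^2+z'^2+(\cos2\alpha-q^2)z^2\big]dx .$$

Thus $Q\ge\int\rho(z'-\beta z)^2\ge0$ if there is a continuous, piecewise smooth $\beta$ on $(0,\infty)$ with

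$$\beta'+2p\beta+\beta^2\le\cos2\alpha-q^2.\tag{10}$$

For $\beta=-q\tan\alpha$, the right side of (10) exceeds the left by

$$F=1-\frac{q(c+a)}{\cos^2\alpha},\tag{11}$$

which is nonnegative on $(0,x_2)$ by (9). This settles the case $x_2=\infty$. If $x_2<\infty$, we use this $\beta$ up to $x_1$ and continue it with equality in (10). Appendix D shows that the continuation never diverges. By (3) and (a), the orbit is the ground state, which proves (b).

The first half of (c) is the case $\epsilon=0$. For the second, $\chi'$ is bounded, $\Gamma$ is bounded below at large $x$, and $B\to0$. Then (7) forces $\chi'\to0$ and hence $\nu\to c/(1+\omega)$. The flow (5) approaches a linear flow with exponents

$$-\tfrac12\sqrt{(1+\omega)^2-c^2}\ \pm\ \tfrac i2\sqrt{c^2-(1-\omega)^2}.$$

For $|1-\omega|<c$, the polar angle of $(\alpha,\sqrt\omega\lambda)$ therefore advances without bound, with the stated asymptotic half-period.

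No displaced or rescaled soliton can reproduce these reversals. For $c=0.9$ they occur when $1.06\lesssim\xi<20$. This range contains the value $\xi=3.36$, at which Ref. [3] found visible deviations from its fit.

*The $\gamma>\gamma_{\rm crit}$ case* — Translates of the ground state towards $x=+\infty$ converge locally, along subsequences, to configurations on which the integrand of (1) vanishes. These are combinations of the plane waves

$$e^{\pm ikx}\big(\sqrt{k_+},\,\pm i\sqrt{k_-}\big),\qquad k^2=k_+k_-,$$

with $\rho\equiv1$. Since $k_+\ne k_-$, constant density allows only one of the two waves. Hence $|n_z|\to2k/c=\sqrt{1-c^{-4}}$.

Now $\rho n_z=-2\det\Phi\det M$, so $\det M\neq0$, and $n_z(0)\ne0$ because $\Phi\simeq xI$. Suppose $\Phi(x_*)e=0$ for some $x_*>0$ and $e\ne0$. Then $\Phi e$, truncated at $x_*$, makes the nonnegative form $Q$ vanish. It therefore solves (2) on the whole half-line while vanishing on an interval, which is impossible. So $\det\Phi\ne0$ for $x>0$, which proves (d).

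*Density profile and the sine-Gordon limit* — Let $c\le1$ and $\xi\le1$, so that (I) holds everywhere with $\nu=O(\xi)$ and $1-\mu=O(\xi^2)$. Below, $C$ denotes constants independent of $c$ and $\xi$. By (5),

$$f'=\frac\mu\xi(1-f^2)+\nu B .$$

This gives $f\ge\tanh(x\cos\delta_+/\xi)$. Inserting that bound in $a=-\mu s-\nu h<0$ gives $s\le Ce^{-x/2}$. Subtracting the equation for $\tanh(x/\xi)$ then gives

$$|f-\tanh(x/\xi)|\le C\xi^2e^{-x/2}.\tag{12}$$

Next, (6) gives $q\le Cx$ and

$$(\nu/f)'=\mu\,(\omega\nu-q/f)+(\nu/f)\cos\chi\ \ge\ \mu\,(\omega\nu-q/f).$$

Integrating from infinity yields $\nu/f\le C\xi(x+\xi)$, so $\nu|h|\le C(x+\xi)|\rho-1|$. With (12),

$$\alpha'=-\sin\alpha+e(x),\qquad\int_0^\infty|e|\,dx=O(\xi^2).$$

The function $\rho q+2s-c$ vanishes at infinity and has derivative $(\rho-1)\sin2\alpha+2e\cos\alpha$. Integrating it gives

$$2\sin\alpha(0)-c=\xi\sin2\alpha(0)+O(\xi^2).$$

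To order $\xi^2$, this is the initial value of the solution of $\alpha'=-\sin\alpha$ that has $\sin\alpha=c/2$ at $x=\xi$. That equation is contracting on $[0,\pi/2]$, so (e) follows. The displacement, a fit parameter in Ref. [3], is therefore $\xi$ to leading order.

*Summary* — For spin-independent repulsion, a hard wall neither advances nor delays the magnetic transition, at any interaction strength. The ground state is unique and planar up to and including $\gamma_{\rm crit}$. Above it there are exactly two ground states up to phase, each with $n_z$ of one sign. The sine-Gordon soliton is the leading term of the planar state, with a controlled error, and its monotone shape gives way to an oscillating twist at $\xi=2\ell_s/(1+c)$. These are mean-field results. They do not provide an elementary closed form at finite $\xi$ or for $c>1$, and they do not cover soft walls or spin-dependent interactions.

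## Appendix: estimates for $c\le1$

**A. Damping between $x_1$ and $x_2$.** On this interval $\alpha,\lambda\ge0$, and (5) with (I) gives

$$-\frac{d\lambda}{d\alpha}=\tan\!\Big(\delta-\arctan\frac hs\Big)\le\tan\!\Big(\delta_+-\arctan\frac{\omega\lambda}{\alpha}\Big).$$

The orbit thus lies below the curve for which equality holds. In polar coordinates $(\alpha,\sqrt\omega\lambda)=\varrho(\cos\theta,\sin\theta)$, that curve obeys

$$\frac{d\ln\varrho}{d\theta}=-\frac{\omega\sin^2\theta+\cos^2\theta}{\tau+(1-\omega)\sin\theta\cos\theta},\qquad\tau=\sqrt\omega\tan\delta_+ .$$

If the denominator vanishes for some $\theta\in[0,\pi/2]$, the curve ends at the origin. Then $x_2=\infty$, because $u=1$ cannot be reached at finite $x$. For $\epsilon=0$ the denominator does vanish, since $\omega\ge1+c$ is equivalent to $\omega-1\ge2\tau$.

From now on $x_2<\infty$, so $\epsilon=1/14$ and $\omega<2$. By convexity in $\omega$,

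$$\tau\le\frac{14+\omega}{\sqrt{13(28+15\omega)}}\le0.7338-0.0755\,\omega .$$

Symmetrizing under $\theta\to\pi/2-\theta$ and applying Jensen's inequality gives

$$R\equiv\sqrt\omega\lambda_2\le\alpha_1e^{-E},\qquad E=\frac{(\pi/4)(1+\omega)}{\tau+(1-\omega)/\pi}\ge0.746+1.025\,\omega+0.38\,\omega^2+0.14\,\omega^3.\tag{A1}$$

**B. The amplitude at $x_2$.** We show that (I) and $\chi'(x_2)\le\epsilon c\omega$ imply

$$\lambda_2\le c/12,\qquad R\le c/16.\tag{A2}$$

By (7), once $\chi'$ is positive it stays positive up to $x_2$. If $\chi'(x_1)>0$, then $\chi''\ge\omega B$ gives $\int_{x_1}^{x_2}B\le\epsilon c$. Since $f'\le B\sin\delta_+$ there, $\lambda_2\le\epsilon c\sin\delta_+$, and (A2) follows.

Otherwise $\chi'\le0$ on $(0,x_1]$, where (7) gives $\Gamma^2\ge2\omega A+\omega^2\rho$. Define $v=B/(c\sqrt\omega)$ and $w=\sqrt{\rho q/c}$, so $w\le A\le1$ by (9). With a dot for $\omega^{-1/2}d/dx$, (4) and (6) give

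$$\dot w=\frac{Av}{w}\ge v,\qquad \dot v=\frac{1-w^2}{2}-\frac{\Gamma}{\sqrt\omega}\,v-\frac{r\chi'}{c\omega}\le\frac12-\sqrt{2w}\,v .\tag{A3}$$

These imply first $v^2\le w$, and then $dv^2/dw\le\max(0,1-\sqrt8v^2)$. Hence

$$v^2\le\big(1-e^{-\sqrt8w}\big)/\sqrt8 .\tag{A4}$$

In particular $2(1-\cos\alpha_1)\le2\omega v_1^2\le\omega$, so $\Gamma_1^2\ge2\omega$.

Consider the maximal interval ending at $x_1$ on which $B'\le0$. With $S=\sin\chi$, (2) and (4) give

$$2BB''-B'^2+(cr+\omega\rho a)^2=\big[(1-2cS+S^2)B^2+2(c-S)\cos\chi\;rB+(c^2-S^2)r^2\big]+2\omega\rho r(s^2+ca)+\omega^2\rho^2a^2 .$$

The quadratic form in brackets has determinant $2S(c-S)(1-c^2)\ge0$. The next term is nonnegative by (8) and $r\le0$. So the left side is nonnegative.

Define $\eta$ by $\dot\eta=-v$ and $\eta_1=(1-w_1^2)/2=\sqrt\omega\mu_1v_1$. By (A3), $(1-w^2)/2\le\eta\le1-w$. Since $cr+\omega\rho a=-c\omega(1-w^2)/2$, we obtain $2v\ddot v\ge\dot v^2-\eta^2$.

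The function $G=\eta-\dot v-\sqrt2v$ therefore satisfies $2v\dot G\le G(2\eta-G)$. Also $G_1=(\Gamma_1/\sqrt\omega-\sqrt2)v_1\ge0$. So $G\ge0$ on the whole interval, that is,

$$dv/d\eta\ge\sqrt2-\eta/v .$$

Going towards the wall, $\eta/v$ starts at or below $\sqrt\omega$ and reaches $\sqrt2$ by the time $\dot v=0$. Where it first equals $\sqrt2$ we have $w\le1-\sqrt2v$, and (A4) forces $v<0.47$. Integrating the last inequality up to that point gives

$$v_1\le0.47\,e^{-K(\sqrt\omega)},\qquad K(z)=\int_z^{\sqrt2}\frac{(\sqrt2-t)\,dt}{1-\sqrt2t+t^2}=\frac\pi4-\arctan(\sqrt2z-1)+\frac12\ln(1-\sqrt2z+z^2).$$

The local minima of $K+1.6z$ on $[0,\sqrt2]$ are at $z=0$ and $z\simeq0.594$, and both exceed $1.56$. Also $s_1^2\le0.221\,\omega$ gives $\alpha_1\le s_1e^{0.05\omega}$. Combining with (A1),

$$\lambda_2\le0.47\,c\,e^{-P(\sqrt\omega)},\qquad P(z)=2.306-1.6z+0.975z^2+0.38z^4+0.14z^6 .$$

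Both $P$ and $P-\ln z$ are convex. Their minima, near $z=0.61$ and $z=0.83$, exceed $1.75$ and $2.06$ respectively. This proves (A2).

**C. The tail.** Assume (II). While $\mu>0$ we have $s^2+\omega\lambda^2\le2H\le2H_2\le1.001R^2$. Hence

$$|a|\le1.003R\sqrt{\mu^2+\omega\nu^2},\qquad|\cos\alpha+\omega\cosh\lambda-1-\omega|\le0.0035\,\omega .$$

Equation (6) can be written

$$(\cos\alpha+\omega\cosh\lambda)\,\nu=c+\chi'+a,\tag{A5}$$

whose right side is positive, so $\nu>0$. We claim that

$$\mu^2>\tfrac32\,\omega\nu^2 .\tag{A6}$$

This holds at $x_2$ because $\tau^2<2/3$. At a first point of equality we would have $|a|\le0.1322\,\omega\nu$. Then (A5) would give $(1+0.864\,\omega)^2\le(1+\omega/14)^2(1+3\omega/2)$, which is false for $0<\omega<2$. So (A6) holds and $\mu$ stays bounded away from zero.

Finally, $A\ge0.918$ gives $\Gamma^2\ge2\omega(A-\epsilon)\ge1.69\,\omega$, while $|B|\le0.091\,c\sqrt\omega$. Thus $\epsilon c\Gamma>|B|$.

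**D. Continuation of $\beta$.** On $[x_1,x_2]$ put $Y=\rho(\beta+q\tan\alpha)$, so that $Y_1=0$. Equality in (10) gives

$$Y'=\rho F+2q\tan\alpha\;Y-Y^2/\rho .$$

Here $B'\le0$, so $s^2\le|a|\le1/2$ by (8) and (9). Then (11) gives

$$(F-2|a|)\cos^2\alpha\ge(1-2|a|)(|a|-s^2)\ge0 .$$

Moreover $q'=\sin2\alpha-2pq\ge0$, because $p\le s$ and $q\le\cos^2\alpha$. So $|a|\ge|a_2|$, and $Y\ge0$ obeys $-dY/d\alpha\ge2-Y^2/|a_2|$. Integrating and using $\coth^2t\le1+t^{-2}$ gives

$$\frac{R^2}{Y_2^2}\le\frac{R^2}{4\alpha_1^2}+\frac{R^2}{2|a_2|}.$$

The first term is at most $0.0563$ by (A1). By (II), $|a_2|=\nu_2h_2\ge c(1-\epsilon\omega)\omega\lambda_2/(1+\omega f_2)$. With (A2), the second term is at most $\frac7{12}(1+1.087\omega)\min\{\frac1{12},\frac1{16\sqrt\omega}\}\le0.082$. Since $\rho_2\le e^{1/6}$,

$$R/\beta_2\le0.44 .\tag{A7}$$

For $x\ge x_2$ put $Z=\beta+4c\alpha$ and $D^2=s^2+h^2=p^2+a^2$. Then

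$$Z'=1-c^2-2s^2-4a^2+p^2-(Z+p-4c\alpha)^2\ \ge\ -(40.1-16\nu)D^2-2Z^2 .$$

We used $(p-4cs)^2\le(17-8\nu)D^2$ and $|\alpha-s|\le0.0007|s|$. Let $\Lambda=\sup_{x\ge x_2}(40.1-16\nu)/\mu$. By (5), $Z'\ge\Lambda H'-2Z^2$.

Compare $Z$ with $\psi'/2\psi$, where $\psi''=2\Lambda H'\psi$, $\psi(x_2)=1$ and $\psi'(x_2)=2\beta_2$. While positive, $\psi$ is concave, so $\psi\le1+2\beta_2(x-x_2)$. Therefore

$$\frac{\psi'}{2\beta_2}\ge1-\frac{\Lambda H_2}{\beta_2}-2\Lambda\int_{x_2}^\infty H\,dx .\tag{A8}$$

If the right side is positive, then $Z\ge\psi'/2\psi>0$ for all $x\geq x_2$, and $\beta$ never diverges. We bound the two subtracted terms in turn.

By (A2) and (A6),

$$\Lambda R\le\max_{0<\nu<1}\,(40.1-16\nu)\min\Big\{\frac1{16\mu},\frac{\sqrt{2/3}}{12\nu}\Big\}\le2.62,$$

with the maximum at $\nu\simeq0.736$. With (A7), this gives $\Lambda H_2/\beta_2<0.58$.

For the second term, let $\mu_-$, $\mu_+$ and $\nu_+$ be the infimum of $\mu$ and the suprema of $\mu$ and $\nu$ on the tail. By (5), $\int D^2\le H_2/\mu_-$.

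If $\mu_-\ge1/2$, then $\Lambda\le52.5$. Since $2H\le1.001D^2/\min(1,\omega)$, (A2) gives $2\Lambda\int H\le52.5\times1.003/144<0.37$.

If $\mu_-<1/2$, then $\Lambda\le26.25/\mu_-$, and (A6) gives $\omega\le2\mu_-^2/(3\nu_+^2)\le8\mu_-^2/9$. From (A5), $|(1+\omega)\nu-c|\le0.075\,\omega+0.108\sqrt\omega\,\mu$. Consequently

$$\mu_+^2-\mu_-^2\le4\nu_+\big(0.075\,\omega+0.108\sqrt\omega\,\mu_+\big)\le0.231\mu_-^2+0.353\mu_-\mu_+ .$$

So $\mu_+\le1.31\mu_-$ and $\nu\ge1-\mu_-^2$. Put $j=2/(1+\omega)$ and $X^2=\lambda h$. We have $2H\le X^2+1.001s^2$, $D^2\ge s^2+\omega X^2$, and $(\alpha\lambda)'=\nu(\alpha s-X^2)-\mu(\alpha h+\lambda s)$. These give

$$\frac{4\mu_-^2}{\omega}D^2-2H-j(\alpha\lambda)'\ \ge\ \Big[\frac{4\mu_-^2}{\omega}-1.001(1+j\nu)\Big]s^2+\big[4\mu_-^2-1+j\nu\big]X^2-\frac{2.006\,\mu}{\sqrt\omega}|sX| .$$

The first bracket is at least $1.77\mu_-^2/\omega$, because

$$\frac{\omega(1+j\nu)}{\mu_-^2}\le\frac{2}{3\nu_+^2}+\frac{4\nu_+}{2+\nu_+^2}\le\frac{20}9 .$$

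The second bracket is at least 1, because $j\nu\ge2(1-8\mu_-^2/9)(1-\mu_-^2)$. Since $(1.003\times1.31)^2<1.77$, the right side is nonnegative.

Now integrate, noting that $\alpha\lambda$ vanishes at $x_2$ and at infinity. This gives $2\int H\le4\mu_-H_2/\omega\le2.002\,\mu_-/144$, and again $2\Lambda\int H<0.37$.

The right side of (A8) thus exceeds $1-0.58-0.37>0$. This completes the proof of the Theorem.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] G. I. Martone, *Bose-Einstein condensates with Raman-induced spin-orbit coupling: An overview*, arXiv:2608.08121.

[3] S. Peotta, F. Mireles, and M. Di Ventra, Phys. Rev. A **91**, 021601 (2015); arXiv:1409.1885.

[4] S. A. Meynell *et al.*, *Surface twist instabilities and skyrmion states in chiral ferromagnets*, arXiv:1405.5275.

[5] C. B. Muratov and V. V. Slastikov, *Domain structure of ultrathin ferromagnetic elements in the presence of Dzyaloshinskii-Moriya interaction*, arXiv:1609.00841.

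[6] W. Bao and Y. Cai, *Ground states and dynamics of spin-orbit-coupled Bose-Einstein condensates*, arXiv:1407.5815.

[7] V. Achilleos *et al.*, *Matter-wave dark solitons and their excitation spectra in spin-orbit coupled Bose-Einstein condensates*, arXiv:1304.1742.

[8] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002); arXiv:math-ph/0110010.

[9] V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952).
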